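\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\di}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\CC}{\mathrm{cc.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{SL(2,\mathbb{C})}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Twistorial phase space for loop gravity\\ with null and vanishing fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twistorial parametrisation of $T^\ast\SL$ used in covariant loop quantum gravity misses every face whose flux is null or zero. We remove this restriction. Each end of a link receives $N$ spinors, and area matching is replaced by the moment map of $O(N,\C)$. The reduced space contains all holonomies and all fluxes of rank at least $4-N$. The known construction is the case $N=2$. The case $N=3$ adds the null faces, and $N=4$, which is two twistors per end, gives the entire cotangent bundle. No covariant spinorial parametrisation can do with fewer spinors. For $N=3$, group averaging gives exactly $L^2(\SL)$, and the holonomy operator is fixed by a quadratic equation without ordering ambiguities.
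\end{abstract}

\section{Introduction}
Freidel and Speziale \cite{FS} found that the $SU(2)$ holonomies and fluxes of loop quantum gravity can be built from spinors at the ends of the links. Wieland \cite{W}, and Dupuis, Freidel, Livine, Speziale and Tambornino \cite{DFLS,LST}, carried this over to the Lorentz group. Two twistors subject to a complex area matching constraint parametrise $T^\ast\SL$, with the locus $\Tr\Pi^2=0$ of the flux $\Pi$ cut out. The same locus is missing in later work on spinfoam dynamics \cite{SW,Wham}, on null hypersurfaces \cite{SZ} and on timelike ones \cite{Rennert}. Speziale and Wieland \cite{SW} suggested that a suitable treatment of the degenerate configurations could complete the isomorphism, but we know of no such completion. This article gives one, and determines how many spinors it takes.

Section \ref{II} recalls the phase space of a link and explains where null fluxes occur.

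Section \ref{III} contains the main result. With $N$ spinors at each end and a non-abelian matching constraint, symplectic reduction yields the part of $T^\ast\SL$ on which $\rk\Pi\geq4-N$. For $N=4$ nothing is missing. We then prove that the bound $4-N$ holds whatever constraints are used. In particular, no treatment of the degenerate points of the two-twistor space can supply the null fluxes covariantly. The tool is the dual pair formed by $\SL$ and $O(N,\C)$ \cite{Howe}. Moment maps of such pairs are well studied \cite{KKS,SV}, and the facts we need are proved below.

Section \ref{IV} shows that $N=3$ is distinguished. Among matching constraints that are independent and come from a reductive group, only those of $N=3$ reach the null faces. After quantisation they give the Haar inner product on $\SL$, and a commuting, normal holonomy operator.

Conventions, the standard facts we quote and the longer proofs are in the two appendices.

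\section{The phase space of a link and its null configurations}\label{II}
\subsection{Holonomies and fluxes}
A link carries a holonomy $g\in\SL$ and a selfdual flux $\Pi\in\mathfrak{sl}(2,\C)$, given in the frame at its source. In the conventions of \cite{W}, the phase space $\mathbf{P}=T^\ast\SL$ has the symplectic potential
\begin{equation}
\Theta_{\mathbf P}=-2\Tr\big(\Pi\,g^{-1}\di g\big)+\CC,\qquad
\Pi=\kappa\Sigma,\qquad\kappa=-\frac{\beta+\I}{2\I\beta}.\label{pot}
\end{equation}
Here $\Sigma$ is the Plebanski 2-form smeared over the dual face, and $\beta\neq0$ is the real Barbero--Immirzi parameter. The flux at the target is $\tilde\Pi=-g\Pi g^{-1}$. With $\Pi[\xi]=-2\Tr(\Pi\xi)$ for $\xi\in\mathfrak{sl}(2,\C)$, the entries of $g$ commute and
\begin{equation}
\{\Pi[\xi],g\}=g\xi,\qquad\{\tilde\Pi[\xi],g\}=-\xi g,\qquad
\{\Pi[\xi],\Pi[\eta]\}=\Pi\big[[\xi,\eta]\big].\label{brackets}
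\end{equation}
Lorentz transformations $h$ at the source and $\tilde h$ at the target act by
\begin{equation}
(\Pi,g)\longmapsto(h\Pi h^{-1},\,\tilde hgh^{-1}).\label{lorentz}
\end{equation}

\subsection{Faces with null flux}\label{nullfaces}
A traceless $2\times2$ matrix has rank two if $\Tr\Pi^2\neq0$. It has rank one if $\Tr\Pi^2=0$ and $\Pi\neq0$, and we then call it null. We introduce the open sets
\begin{equation}
\mathbf P_N=\big\{(\Pi,g)\in\mathbf P\;\big|\;\rk\Pi\geq4-N\big\},\qquad N\geq2 .
\end{equation}
The space reached in \cite{W,LST} is $\mathbf P_2$. The space $\mathbf P_3$ lacks only the zero section, and $\mathbf P_N=\mathbf P$ for $N\geq4$.

The difference survives the simplicity constraints. The linear constraint $\Sigma_{IJ}n^J=0$ says that $\Sigma$ lies in the Lie algebra of the stabiliser of the normal $n^I$. For a timelike normal this is $\mathfrak{su}(2)$, which has no null elements. For a spacelike normal, as in the spinfoam model of \cite{CH}, it is $\mathfrak{sl}(2,\R)$. The null fluxes then form a cone of real codimension one, which separates the spacelike faces from the timelike ones. Inside $\mathbf P_2$ a face can therefore never change its causal type.

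\section{Twistorial decomposition of the whole phase space}\label{III}
\subsection{Spinors on a link}
We attach $N\geq2$ left handed spinors $\psi^1,\dots,\psi^N$ to the source and collect them as the columns of a $2\times N$ matrix $\psi$. A second matrix $\tilde\psi$ sits at the target. Lorentz transformations act by $(\psi,\tilde\psi)\mapsto(h\psi,\tilde h\tilde\psi)$. We ask that the spinors at either end span $\C^2$, and set
\begin{align}
\mathbb P_N&=\big\{(\psi,\tilde\psi)\;\big|\;\rk\psi=\rk\tilde\psi=2\big\},\\
\Theta_N&=\tfrac12\Tr\big(\psi^\T\epsilon\,\di\psi-\tilde\psi^\T\epsilon\,\di\tilde\psi\big)+\CC,
\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{potN}
\end{align}
The rows of the two matrices are vectors in $\C^N$, and they are Darboux coordinates:
\begin{equation}
\psi=\begin{pmatrix}p\\x\end{pmatrix},\qquad\tilde\psi=\begin{pmatrix}q\\y\end{pmatrix},\qquad
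\{p^A,x^B\}=\delta^{AB}=-\{q^A,y^B\}.\label{darboux}
\end{equation}
The Lorentz invariant bilinears at the source form the antisymmetric $N\times N$ matrix
\begin{equation}
M=\psi^\T\epsilon\,\psi,\qquad M^{AB}=p^Ax^B-x^Ap^B,
\end{equation}
and $\tilde M$ is defined in the same way. The entries of $M$ are the minors of $\psi$, so $M\neq0$ on $\mathbb P_N$. Our \emph{matching constraint} is
\begin{equation}
C=M-\tilde M=0,\label{match}
\end{equation}
and $\mathcal C_N\subset\mathbb P_N$ denotes its solution set. For an antisymmetric matrix $\lambda$, the potential \eqref{potN} takes the value $\frac12\Tr(C\lambda)+\CC$ on the vector field $(\psi\lambda,\tilde\psi\lambda)$. Hence $C$ is the moment map for the action
\begin{equation}
(\psi,\tilde\psi)\longmapsto(\psi k,\tilde\psi k),\qquad k\in O(N,\C),\label{gauge}
\end{equation}
which preserves $\Theta_N$ and commutes with both Lorentz groups. We take all of $O(N,\C)$, reflections included, as the gauge group.

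Two columns make up one twistor $(\omega,\bar\pi)$, through
\begin{equation}
\psi^1=\frac{\omega+\pi}{\sqrt2},\qquad\psi^2=\frac{\I(\omega-\pi)}{\sqrt2}.\label{twistor}
\end{equation}
Their contribution to \eqref{potN} is the twistorial potential $\pi^\T\epsilon\,\di\omega+\CC$, up to an exact form. Moreover $M^{12}=\I\,\pi^\T\epsilon\,\omega$. For $N=2$, equation \eqref{match} is thus the area matching constraint of \cite{W}.\footnote{At the target we use the sign convention of \cite{SW}. Our pair $(\tilde\omega,\tilde\pi)$ is the pair $(\tilde\pi,-\tilde\omega)$ of \cite{W}.} The group $SO(2,\C)$ rescales $\omega$ and $\pi$ oppositely. The reflection $\psi^2\mapsto-\psi^2$ is the exchange $\omega\leftrightarrow\pi$, which is divided out separately in \cite{W,SW}.

\subsection{Holonomy and flux from the spinors}\label{decomp}
We first solve the constraint. The bivector $M=p\wedge x$ is non-zero, so it determines the plane in $\C^N$ spanned by the rows of $\psi$. If $M=\tilde M$, the rows of $\tilde\psi$ are a second basis of that plane. Then $\tilde\psi=g\psi$ for a unique invertible matrix $g$. Since $g^\T\epsilon g=(\det g)\epsilon$, we have $\tilde M=(\det g)M$. Therefore
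\begin{equation}
C=0\quad\Longleftrightarrow\quad\tilde\psi=g\psi\ \text{ for a unique }g\in\SL.\label{solve}
\end{equation}
This group element is the holonomy. To write it out, note that any two spinors satisfy
\begin{equation}
\big(\psi^B\psi^{A\T}-\psi^A\psi^{B\T}\big)\epsilon=M^{AB}\,\mathbf 1.\label{fierz}
\end{equation}
Indeed both sides are bilinear and antisymmetric, and they agree on the standard basis of $\C^2$. Multiplying by $g$ we find, on $\mathcal C_N$,
\begin{equation}
g\,M^{AB}=T^{AB},\qquad T^{AB}:=\big(\tilde\psi^B\psi^{A\T}-\tilde\psi^A\psi^{B\T}\big)\epsilon.\label{hol}
\end{equation}
At every point some $M^{AB}$ is non-zero. Near that point $T^{AB}/M^{AB}$ is a holomorphic function on $\mathbb P_N$ that restricts to $g$. Consequently $(\psi,g)\mapsto(\psi,g\psi)$ is an embedding, and $\mathcal C_N$ is a complex submanifold of dimension $2N+3$.

For the fluxes we take
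\begin{equation}
\Pi=\tfrac14\,\psi\psi^\T\epsilon,\qquad\tilde\Pi=-\tfrac14\,\tilde\psi\tilde\psi^\T\epsilon.\label{flux}
\end{equation}
From $g^\T\epsilon=\epsilon g^{-1}$ we get $\tilde\Pi=-g\Pi g^{-1}$ on $\mathcal C_N$. Multiplication by $\epsilon$ identifies symmetric with traceless matrices and preserves the rank. So we have to understand the map
\begin{equation}
\psi\longmapsto S=\psi\psi^\T=\begin{pmatrix}p\cdot p&p\cdot x\\p\cdot x&x\cdot x\end{pmatrix}\label{gram}
\end{equation}
from matrices of rank two to symmetric matrices. It has three properties.

\emph{(i) Its image is the set of all $S$ with $\rk S\geq4-N$.} The image of $\psi^\T$ has dimension two and the kernel of $\psi$ has dimension $N-2$. Hence
\begin{equation}
\rk\psi=2\quad\Longrightarrow\quad\rk(\psi\psi^\T)\geq2-(N-2)=4-N.\label{sylvester}
\end{equation}
Conversely, let $e_1,\dots,e_N$ be the standard basis of $\C^N$. The pairs of rows
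\begin{equation}
(e_1,\,e_2),\qquad(e_1,\,e_2+\I e_3),\qquad(e_1+\I e_4,\,e_2+\I e_3)
\end{equation}
are linearly independent, and they exist for $N\geq2$, $3$ and $4$ respectively. They give $S=\mathrm{diag}(1,1)$, $\mathrm{diag}(1,0)$ and $0$. Replacing $\psi$ by $m\psi$ with $m\in GL(2,\C)$ turns $S$ into $mSm^\T$, and this reaches every symmetric matrix of the same rank.

\emph{(ii) Its fibres are the orbits of $O(N,\C)$.} Clearly $S$ is invariant. If $\psi$ and $\psi'$ give the same $S$, the linear map that sends the rows of $\psi$ to those of $\psi'$ is a bijective isometry between two planes in $\C^N$. Witt's theorem, which also covers degenerate planes, extends it to some $k\in O(N,\C)$. Then $\psi'=\psi k$.

\emph{(iii) It is a submersion.} Choose an $N\times2$ matrix $r$ with $\psi r=\mathbf 1$. For any symmetric $\delta S$, the variation $\delta\psi=\frac12\delta S\,r^\T$ satisfies $\delta\psi\,\psi^\T+\psi\,\delta\psi^\T=\delta S$.

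As an example with $N=3$, consider for real $t$
\begin{equation}
\psi(t)=\sqrt\kappa\begin{pmatrix}2&0&0\\0&1+t&\I(1-t)\end{pmatrix},\qquad
\Sigma(t)=\begin{pmatrix}0&1\\-t&0\end{pmatrix}\in\mathfrak{sl}(2,\R).
\end{equation}
This face obeys the simplicity constraint for a fixed spacelike normal, and it changes its causal type at $t=0$. The matrix $\psi(t)$ keeps rank two, so the holonomy \eqref{hol} stays regular throughout.

\subsection{Symplectic reduction}
It remains to compare the symplectic structures. On $\mathcal C_N$ we have $\tilde\psi=g\psi$, and therefore
\begin{equation}
\tilde\psi^\T\epsilon\,\di\tilde\psi=\psi^\T g^\T\epsilon\,(g\,\di\psi+\di g\,\psi)
=\psi^\T\epsilon\,\di\psi+\psi^\T\epsilon\,g^{-1}\di g\,\psi .
\end{equation}
The first term cancels in \eqref{potN}, and we are left with
\begin{equation}
\Theta_N\big|_{\mathcal C_N}=-\tfrac12\Tr\big(\psi\psi^\T\epsilon\,g^{-1}\di g\big)+\CC
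=-2\Tr\big(\Pi\,g^{-1}\di g\big)+\CC\label{pullback}
\end{equation}
This is the potential \eqref{pot}. In the coordinates $(\psi,g)$ of $\mathcal C_N$ the gauge group acts on $\psi$ alone. Together with (i)--(iii) we have thus proved the main result.

\medskip
\noindent\emph{For every $N\geq2$, equations \eqref{hol} and \eqref{flux} define a surjective holomorphic submersion $\mathcal C_N\to\mathbf P_N$. It is covariant under both Lorentz groups, its fibres are exactly the gauge orbits, and it pulls $\Theta_{\mathbf P}$ back to $\Theta_N|_{\mathcal C_N}$. Hence, as symplectic manifolds,}
\begin{equation}
\boxed{\;\mathbb P_N/\!\!/O(N,\C)=\mathbf P_N,\qquad\text{in particular}\qquad\mathbb P_4/\!\!/O(4,\C)=T^\ast\SL.\;}\label{main}
\end{equation}

The left hand side is the orbit space $\mathcal C_N/O(N,\C)$. A submersion is open and has local sections. So this space has the topology of $\mathbf P_N$, and smooth or holomorphic gauge invariant functions on $\mathcal C_N$ are the same as smooth or holomorphic functions on $\mathbf P_N$.

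The Poisson brackets need no further calculation. By \eqref{pullback}, the degenerate directions of the symplectic form on $\mathcal C_N$ are tangent to the fibres and fill their tangent spaces. The fibres have complex dimension $2N-3$, which is also the codimension of $\mathcal C_N$. The constraint surface is therefore coisotropic, and the functions \eqref{hol} and \eqref{flux} obey on it all the brackets of $\mathbf P$. This includes the commutativity of the holonomy.

Three spinors already give the correct algebra of holomorphic observables. The zero section has complex codimension three, so by Hartogs' theorem every holomorphic function on $\mathbf P_3$ extends uniquely to $T^\ast\SL$. For $N=2$ this fails, as $1/\Tr\Pi^2$ shows.

\subsection{The least number of spinors}\label{least}
Could other constraints achieve the same with fewer spinors? We allow a very general setting. The source carries $N$ spinors $\psi$, now of any rank. All other variables, those of the target among them, are denoted by $z$, and they are not affected by Lorentz transformations at the source. A \emph{covariant parametrisation} is any map $(\psi,z)\mapsto(\Pi,g)$, defined on a Lorentz invariant set of configurations, such that
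\begin{equation}
\Pi=\tfrac14\psi\psi^\T\epsilon,\qquad g(h\psi,z)=g(\psi,z)\,h^{-1}.\label{covpar}
\end{equation}
Not even continuity is assumed. The first equation only says that the flux generates the Lorentz transformations of the spinors. As explained in appendix \ref{appA}, every constant invariant symplectic form on $N$ spinors leads to it. So any symplectic reduction of spinors at the two ends that reproduces \eqref{lorentz} is of this kind.

Suppose that some configuration in the domain has $\rk\psi\leq1$. All columns of $\psi$ are then multiples of one spinor, and there is a null rotation $h\neq\mathbf 1$ with $h\psi=\psi$. Equation \eqref{covpar} gives $g=gh^{-1}$, which is impossible. So $\rk\psi=2$ on the whole domain, and \eqref{sylvester} applies.

\medskip
\noindent\emph{Every covariant parametrisation with $N$ spinors at the source satisfies}
\begin{equation}
\boxed{\;\rk\Pi\geq4-N.\;}\label{bound}
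\end{equation}

The same argument works at the target. A single null flux thus requires three spinors at each end, and a vanishing flux requires four. The reduction \eqref{main} attains the bound for every $N\geq2$. The proof also shows that the configurations left out of $\mathbb P_N$ are unusable in any covariant parametrisation.

\section{The matching constraints}\label{IV}
\subsection{Classical treatment}\label{classical}
The matrix $C$ has $N(N-1)/2$ components, while $\mathcal C_N$ has codimension $2N-3$. These numbers agree only for $N=2$ and $N=3$. For larger $N$ one may try to keep only the constraints $\Tr(C\lambda)=0$, where $\lambda$ runs over the Lie algebra of a subgroup $K\subset O(N,\C)$. In appendix \ref{appB} we prove that reductive subgroups give nothing new.

\medskip
\noindent\emph{Let $K\subset O(N,\C)$ be a reductive algebraic subgroup. Suppose that its constraints have independent differentials at some point with $\tilde\psi=\psi$, and that they leave the right number of dimensions, $4N-2\dim K=6$. Then $N=2$ or $N=3$, and $K$ contains $SO(N,\C)$.}
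\medskip

Within this class, only the three-spinor model contains null faces. If $K$ need not be reductive, the whole phase space can be obtained from independent constraints. Take $N=4$ and use \eqref{twistor} twice, so that $\omega$ and $\pi$ become $2\times2$ matrices with $\psi\psi^\T=\omega\pi^\T+\pi\omega^\T$. Restrict to invertible $\omega$ and $\tilde\omega$. Each end is then a copy of $T^\ast GL(2,\C)$, as in the two-twistor description of a massive particle (see e.g.\ \cite{KL}). Keep the five constraints
\begin{equation}
\pi^\T\epsilon\,\omega=\tilde\pi^\T\epsilon\,\tilde\omega,\qquad\det\omega=\det\tilde\omega .\label{five}
\end{equation}
The last one says that $g=\tilde\omega\omega^{-1}$ is unimodular. The other four then give $\tilde\pi=g\pi$, so the solutions form an open subset of $\mathcal C_4$. The constraints generate, at both ends, the connected group of transformations
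\begin{equation}
(\omega,\pi)\longmapsto\big(\omega m,\;(\pi+t\,\omega\epsilon)(m^\T)^{-1}\big),\qquad m\in GL(2,\C),\quad t\in\C .
\end{equation}
For $m=\omega^{-1}$ the image is $(\mathbf 1,\,\pi\omega^\T+t\det\omega\;\epsilon)$, and the second entry is symmetric for exactly one $t$. The action is therefore free, and $\omega=\mathbf 1$, $\pi=\pi^\T$ is a global gauge. In this gauge $\Pi=\frac12\pi\epsilon$ and $g=\tilde\omega$ are arbitrary. By \eqref{pullback}, the reduced space is again all of $T^\ast\SL$, now without any discrete identification.

\subsection{Gau\ss's law}
On a graph, \eqref{main} holds link by link, and Gau\ss's law can be solved at each node. For a node of valence $F$, place the matrices $\psi$ of the outgoing links and $\I\tilde\psi$ of the incoming links side by side. This gives a $2\times NF$ matrix $\Xi$ of rank two. By \eqref{flux}, the fluxes sum to zero exactly when $\Xi\Xi^\T=0$.

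Now consider $E=\Xi^\T\epsilon\,\Xi$. Every antisymmetric matrix of rank two has this form, and by \eqref{solve} it determines $\Xi$ up to a Lorentz transformation. We have $E^2=\Xi^\T\epsilon\,(\Xi\Xi^\T)\,\epsilon\,\Xi$, where $\Xi$ is surjective and $\Xi^\T$ is injective. Gau\ss's law is thus equivalent to
\begin{equation}
E^2=0 .
\end{equation}
A gauge invariant configuration is therefore a choice of one antisymmetric matrix of rank two and square zero at each node, modulo one $O(N,\C)$ for each link. The matching constraint becomes linear: the two diagonal $N\times N$ blocks that belong to a link must be non-zero and add up to zero. For $N=4$ this describes every solution of Gau\ss's law. It extends the use of node bilinears in \cite{LST,FL,GS} to null and vanishing fluxes.

\subsection{Quantum theory}
We use a Schr\"odinger representation, as in \cite{W,SW}. Kinematical states are Schwartz functions $\Psi(x,y)$ on $\C^N\times\C^N$, which are not holomorphic. The brackets \eqref{darboux} are represented by
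\begin{equation}
\hat p=-\I\frac{\partial}{\partial x},\qquad\hat q=+\I\frac{\partial}{\partial y},
\end{equation}
and by the same formulas with $\bar x$ and $\bar y$ for the conjugate variables. The fluxes \eqref{flux} are ordered symmetrically. For $A\neq B$, each term of $\hat M^{AB}$ and of $\hat T^{AB}$ is a product of two commuting operators, so no ordering has to be chosen.

Let $X$ be the $2\times N$ matrix with rows $x$ and $y$. The constraints $\hat C^{AB}$ and their adjoints generate the unitary maps $\Psi(X)\mapsto\Psi(Xk)$. We impose them by group averaging \cite{ALMMT,Landsman}:
\begin{equation}
\langle\Psi,\Phi\rangle_{\mathrm{phys}}=\int_{O(N,\C)}\di k\int\di X\;\overline{\Psi(X)}\,\Phi(Xk).\label{phys}
\end{equation}
If this form converges and is non-negative, we divide by its null vectors and complete. We call the result $\mathcal H_{\mathrm{phys}}$, and write $[\Psi]$ for the class of $\Psi$.

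To compare with the holonomy representation, we look for a wavefunction $f_\Psi(g)$ that obeys the quantum version of $\tilde\psi=g\psi$, namely
\begin{equation}
f_{\hat{\tilde\psi}{}^A\Psi}(g)=g\,f_{\hat\psi^A\Psi}(g).\label{transport}
\end{equation}
Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\mathbf e(z)=\exp(\I z+\I\bar z)$. For $c\neq0$ a solution is
\begin{equation}
f_\Psi(g)=\int\di X\,K_g(X)\,\Psi(X),\qquad
K_g=\frac{1}{(\pi|c|)^N}\;\mathbf e\Big(\frac{d\,x\cdot x-2\,x\cdot y+a\,y\cdot y}{2c}\Big).\label{kernel}
\end{equation}
This is the kernel of the oscillator representation \cite{Weil}. To verify \eqref{transport}, integrate by parts. The operators $\hat p$ and $\hat q$ turn into the factors
\begin{equation}
P=\frac{y-d\,x}{c},\qquad Q=\frac{a\,y-x}{c},\label{PQ}
\end{equation}
and these satisfy $Q=aP+bx$ and $y=cP+dx$. In appendix \ref{appB} we show that $f_\Psi$ extends smoothly across $c=0$, and that the fluxes act as the invariant vector fields:
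\begin{equation}
f_{\hat\Pi[\xi]\Psi}(g)=-\I\frac{\partial}{\partial t}\Big|_{t=0}f_\Psi(g\,\E^{t\xi}),\qquad
f_{\hat{\tilde\Pi}[\xi]\Psi}(g)=-\I\frac{\partial}{\partial t}\Big|_{t=0}f_\Psi(\E^{-t\xi}g).\label{qflux}
\end{equation}
Here $t$ is complex and $\partial/\partial t$ is the holomorphic derivative.

Now let $N=3$, and let us evaluate \eqref{phys}. The integral converges absolutely, as shown in appendix \ref{appB}. The gauge invariant functions of $X$ are the three entries of $XX^\T$,
\begin{equation}
s=(s_1,s_2,s_3)=(x\cdot x,\;x\cdot y,\;y\cdot y),\qquad\Omega=\{s\in\C^3\;|\;s_1s_3\neq s_2^2\}.
\end{equation}
Almost every $X$ lies over $\Omega$. By section \ref{decomp}, the map $X\mapsto s$ is a surjective submersion there, and each fibre is a single orbit. The stabiliser of a point has two elements, since the only freedom is the reflection of the line orthogonal to $x$ and $y$.

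Each fibre thus carries two invariant measures. One is the image of the Haar measure, and the other is the quotient $\di X/\di s$ of the Lebesgue measures. They differ by a factor $J(s)$. The maps $X\mapsto mX$ with $m\in GL(2,\C)$ commute with the gauge group and permute the fibres transitively. They preserve the first measure. They also preserve the second, because
\begin{equation}
\di X\longmapsto|\det m|^{2N}\,\di X,\qquad\di s\longmapsto|\det m|^{6}\,\di s,
\end{equation}
and the two factors agree when $N=3$. So $J$ is constant, and we normalise $\di k$ such that $J=1$. With $X_s$ any point over $s$, this means
\begin{equation}
\int\di X\,\Psi(X)\,\chi\big(s(X)\big)=\int\di s\,W_\Psi(s)\,\chi(s),\qquad W_\Psi(s):=\int\di k\,\Psi(X_sk),\label{disint}
\end{equation}
whenever the left hand side converges absolutely. Performing the $k$ integral in \eqref{phys} first, we obtain
\begin{equation}
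\langle\Psi,\Phi\rangle_{\mathrm{phys}}=\int\di X\;\overline{\Psi(X)}\,W_\Phi\big(s(X)\big)=\int\di s\;\overline{W_\Psi(s)}\,W_\Phi(s).\label{physW}
\end{equation}

The kernel \eqref{kernel} also depends on $X$ only through $s$. By \eqref{disint}, $f_\Psi$ is a Fourier transform of $W_\Psi$:
\begin{equation}
f_\Psi(g)=\frac{\check W_\Psi(u)}{(\pi|c|)^3},\qquad
\check W(u):=\int\di s\,W(s)\,\mathbf e(u\cdot s),\qquad
u=\Big(\frac d{2c},\,-\frac1c,\,\frac a{2c}\Big).\label{fourier}
\end{equation}
The map $(a,c,d)\mapsto u$ is a bijection from $c\neq0$ onto $u_2\neq0$, with real Jacobian $1/(16|c|^8)$. We normalise the Haar measure $\di g$ to be $1/(16|c|^2)$ times the Lebesgue measure in $(a,c,d)$. Then
\begin{equation}
\di g=|c|^6\,\di u.\label{haar}
\end{equation}
The powers of $|c|$ cancel, and Plancherel's formula gives
\begin{equation}
\int\di g\;\overline{f_\Psi}\,f_\Phi=\frac1{\pi^6}\int\di u\;\overline{\check W_\Psi}\,\check W_\Phi
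=\int\di s\;\overline{W_\Psi}\,W_\Phi=\langle\Psi,\Phi\rangle_{\mathrm{phys}}.\label{isometry}
\end{equation}

Finally, every $\phi\in C_c^\infty(\Omega)$ equals $W_\Psi$ for some $\Psi\in C_c^\infty(s^{-1}(\Omega))$. To see this, use a partition of unity to work in product coordinates of the submersion, and multiply $\phi$ by a bump function of unit integral along the fibres. Such $\phi$ are dense in $L^2(\C^3)$, so the functions $f_\Psi$ are dense in $L^2(\SL)$.

\medskip
\noindent\emph{For $N=3$ the map $[\Psi]\mapsto f_\Psi$ extends to a unitary isomorphism}
\begin{equation}
\boxed{\;\mathcal H_{\mathrm{phys}}=L^2\big(\SL,\di g\big),\;}\label{QR}
\end{equation}
\emph{under which the fluxes act by \eqref{qflux}.}
\medskip

The holonomy can now be defined from the spinors alone. We read the classical equation \eqref{hol} as a definition:
\begin{equation}
\boxed{\;\hat g\,\big[\hat M^{AB}\Psi\big]=\big[\hat T^{AB}\Psi\big],\qquad A\neq B.\;}\label{qhol}
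\end{equation}
The operators $\hat M^{AB}$ and $\hat T^{AB}$ are not gauge invariant. They act on kinematical states, before the class is taken. Since $\hat\psi^A$ and $\hat\psi^B$ commute, the identity \eqref{fierz} holds for the operators. Together with \eqref{transport} it gives
\begin{equation}
f_{\hat T^{AB}\Psi}(g)=g\,f_{\hat M^{AB}\Psi}(g).\label{TM}
\end{equation}
So \eqref{qhol} consistently defines four linear operators on the span $\mathcal D$ of the vectors $[\hat M^{AB}\Psi]$. They are unbounded, and one has to check that no ambiguity is hidden in the domain. This is done in appendix \ref{appB}, with the following result.

\medskip
\noindent\emph{The domain $\mathcal D$ is dense in $\mathcal H_{\mathrm{phys}}$. Under \eqref{QR}, the closure of each entry of $\hat g$ is the operator of multiplication by that entry of $g$, on its maximal domain. In particular the four closures are normal, they commute strongly, and their joint spectrum is $\SL$.}
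\medskip

The equality \eqref{isometry} of the two inner products fails for every other $N\geq2$, whatever the normalisation of the measures. The Gaussian $\Psi_0=\exp(-\Tr XX^\dagger)$ shows this. For $N\geq4$, the stabiliser of a generic $X$ is the non-compact group $O(N-2,\C)$. The positive function $k\mapsto\Psi_0(Xk)$ is invariant under it, so \eqref{phys} is infinite. On the other side, appendix \ref{appB} gives
\begin{equation}
f_{\Psi_0}(g)=\pi^N\big(2+\Tr g^\dagger g\big)^{-N/2},\label{gauss}
\end{equation}
which is square integrable exactly when $N\geq3$. For $N=2$ it is thus the Haar norm that is infinite, while \eqref{phys} converges.

\section{Discussion and conclusion}
The area matching constraint of \cite{W} and its discrete symmetry are the first member of a family of $O(N,\C)$ reductions. The next two members supply the null and the vanishing fluxes. Four twistors per link describe the entire holonomy-flux phase space, and \eqref{bound} shows that no smaller number of twistors at the two ends can do so covariantly. The obstruction for two twistors is simple. When the flux becomes null, the two spinors at an end become parallel, and they no longer detect the null rotations of the holonomy.

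Three spinors per end are enough for every non-zero flux, and in that model quantisation commutes with reduction. For $SU(2)$, Livine and Tambornino \cite{LT1,LT2} identified the spinorial Hilbert space with $L^2(SU(2))$. Their map contains a spin dependent normalisation, and their holonomy contains an inverse area operator whose ordering must be adjusted to avoid an anomaly. Neither is needed in \eqref{kernel} and \eqref{qhol}. Our negative statement for $N\neq3$ concerns the transform \eqref{kernel} and the average \eqref{phys}, and does not exclude other unitary identifications.

Identities of the type \eqref{isometry}, between integrals over the two members of a dual pair, are known in the theory of the theta correspondence. They appear in the work of Gan and Ichino \cite{GI} and of Mesland and \c Seng\"un \cite{MS} on $p$-adic groups, and the related Plancherel decompositions are studied in \cite{Sak,GW}. We do not claim that mechanism as new. What we add on the quantum side is its use as the solution of a matching constraint, and the holonomy operator \eqref{qhol}. Larger numbers of twistors have also been used in \cite{DLS}, with the different aim of parametrising $T^\ast SU(2,2)$.

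Our results are kinematical. The simplicity constraints depend on the spinors only through the fluxes, so by \eqref{qflux} and \eqref{QR} they are the same operators as in the usual holonomy representation. We have not constructed spinfoam amplitudes for null faces. The variables introduced here remain regular when a face changes its causal type, and they could serve as a starting point for that problem.

\appendix
\section{Conventions and standard facts}\label{appA}
\paragraph*{Notation.}
Spinors are columns, and spinor indices are suppressed. The labels $A,B=1,\dots,N$ number the spinors. The dot product on $\C^N$ is complex bilinear, and $O(N,\C)$ is its isometry group. The potential $p\,\di x$ corresponds to $\{p,x\}=1$. Derivatives with respect to complex variables are Wirtinger derivatives, and $\di X$, $\di s$, $\di u$ are real Lebesgue measures.

\paragraph*{Invariant symplectic forms.}
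A right handed spinor is the complex conjugate of a left handed one, so it is enough to consider $N$ left handed spinors. There is no invariant sesquilinear pairing on $\C^2$, and every invariant bilinear pairing is a multiple of $\epsilon$. A constant, real, invariant symplectic form is therefore the real part of $\epsilon\otimes\eta$, with $\eta$ a symmetric invertible complex $N\times N$ matrix. A linear recombination of the spinors brings $\eta$ to the form used in \eqref{potN}. The equivariant moment map of a semisimple group is unique, so the generator is \eqref{flux}.

\paragraph*{Witt's theorem.}
Let $V$ be a finite dimensional complex vector space with a non-degenerate symmetric bilinear form. Every linear bijection between two subspaces of $V$ that preserves the form extends to an isometry of $V$ \cite{Artin}.

\paragraph*{Integrals.}
On $\C^n$, the transform defined in \eqref{fourier} satisfies $\int|\check W|^2=\pi^{2n}\int|W|^2$. For $\lambda\neq0$ we have the Fresnel integral
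\begin{equation}
\int_\C\di z\;\mathbf e\big(\tfrac12\lambda z^2+vz\big)=\frac{\pi}{|\lambda|}\,\mathbf e\Big(-\frac{v^2}{2\lambda}\Big),\label{fresnel}
\end{equation}
as a tempered distribution in $v$. An element of $\SL$ has singular values $\E^{\pm r/2}$, and an element of $O(3,\C)$ has singular values $\E^r,1,\E^{-r}$, with $r\geq0$. Both groups are unimodular. For both, the Haar integral of a function of $r$ is a constant times its integral against $\sinh^2r\,\di r$.

\paragraph*{Removable sets.}
A closed subset of $\R^n$, $n\geq3$, of locally finite $(n-2)$-dimensional Hausdorff measure has zero capacity \cite{EG}. Smooth functions with compact support in its complement are then dense in the Sobolev space $H^1(\R^n)$. We use this for a complex quadric in $\C^3$.

\section{Proofs and computations}\label{appB}
\paragraph*{Reductive gauge groups.}
We prove the statement of section \ref{classical}. The dimension count gives $\dim K=2N-3$, so $N\geq2$. For $N=2,3$ this is the dimension of $SO(N,\C)$, which is therefore contained in $K$.

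Suppose that $N\geq4$. The group $K$ is the complexification of a compact group, which after a conjugation lies in $O(N,\R)$. Let $U$ be the identity component of this compact group. It has real dimension $2N-3$.

The constraints are independent at $(\psi,\psi)$ exactly when their Hamiltonian vector fields are. This means that $\psi\lambda\neq0$ for all $\lambda\neq0$ in the Lie algebra of $K$. The condition is Zariski open in $\psi$ and holds somewhere, so it holds for some real $\psi$ of rank two. It is unchanged under $\psi\mapsto m\psi$ with $m\in GL(2,\R)$. We may thus take the rows of $\psi$ to be real and orthonormal.

Orthonormal pairs in $\R^N$ form the unit tangent bundle $V_N$ of the sphere $S^{N-1}$. It has dimension $2N-3$, and it is connected and simply connected for $N\geq4$. The stabiliser of $\psi$ in $U$ is finite. The orbit of $\psi$ is therefore open in $V_N$, and it is compact, so it is all of $V_N$. The orbit map $U\to V_N$ is a finite covering, and hence a diffeomorphism.

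A non-trivial compact simply connected Lie group has Betti numbers $b_2=0$ and $b_3>0$. But $V_4=S^3\times S^2$ has $b_2=1$. The space $V_5$ has the real cohomology of $S^7$, by the Gysin sequence and the non-vanishing Euler class of $S^4$. For $N\geq6$, both base and fibre of $V_N$ are 3-connected, so $b_3=0$. Each case is a contradiction.

\paragraph*{Convergence of the group average.}
Let $N=3$. Any Schwartz function is bounded by a multiple of $\rho(X)=(1+\Tr XX^\dagger)^{-12}$. This function is unitarily invariant, so $\int\di X\,\rho(X)\rho(Xk)$ depends only on the singular values of $k$. We may thus replace $k$ by $\mathrm{diag}(\E^r,1,\E^{-r})$.

In terms of the six entries $z_j$ of $X$, we have $\rho\leq\prod_j(1+|z_j|^2)^{-2}$, and the integral of this bound factorises. Two entries are stretched by $\E^r$, and each contributes at most $\pi\E^{-2r}$. The other four contribute at most $\pi$ each. Hence \eqref{phys}, with absolute values inside, is bounded by a multiple of
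\begin{equation}
\int_0^\infty\di r\,\sinh^2r\;\E^{-4r}<\infty .
\end{equation}
For $N=2$ the same estimate holds, with $\di r$ in place of $\sinh^2r\,\di r$.

\paragraph*{Smoothness.}
Let $\mathcal F\Psi(x,y)=\pi^{-N}\int\di x'\,\mathbf e(x\cdot x')\Psi(x',y)$. This is a bijection of the Schwartz space. For $cd\neq0$, equation \eqref{fresnel} and $ad-1=bc$ give
\begin{equation}
\frac1{\pi^N}\int\di x\;K_g(x,y)\,\mathbf e(x\cdot x')
=\frac1{(\pi|d|)^N}\,\mathbf e\Big(\frac{-c\,x'\cdot x'+2\,x'\cdot y+b\,y\cdot y}{2d}\Big)=K_{g\epsilon}(x',y),
\end{equation}
where $g\epsilon=\left(\begin{smallmatrix}-b&a\\-d&c\end{smallmatrix}\right)$. Therefore
\begin{equation}
f_{\mathcal F\Psi}(g)=f_\Psi(g\epsilon).\label{weyl}
\end{equation}
Differentiation under the integral shows that $f_\Psi$ is smooth where $c\neq0$. The function $f_{\mathcal F\Psi}(g\epsilon^{-1})$ is then smooth where $d\neq0$, and by \eqref{weyl} the two agree on the overlap. Since $c$ and $d$ never vanish together, $f_\Psi$ extends smoothly to the whole group. The identities derived for $c\neq0$ extend by continuity.

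\paragraph*{Flux operators.}
For $\xi=\left(\begin{smallmatrix}\xi_0&\xi_+\\\xi_-&-\xi_0\end{smallmatrix}\right)$, equation \eqref{flux} gives
\begin{equation}
\hat\Pi[\xi]=\tfrac12\xi_+\,x\cdot x+\tfrac12\xi_0\,(\hat p\cdot x+x\cdot\hat p)-\tfrac12\xi_-\,\hat p\cdot\hat p .\label{Piop}
\end{equation}
In the coordinates $(a,c,d)$, the corresponding left invariant vector fields are
\begin{equation}
Z_+=c\,\partial_d,\qquad Z_0=a\,\partial_a+c\,\partial_c-d\,\partial_d,\qquad Z_-=b\,\partial_a+d\,\partial_c,
\end{equation}
with $b=(ad-1)/c$. We apply them to \eqref{kernel}, using $\partial_c|c|^{-N}=-N|c|^{-N}/(2c)$ and $P$ from \eqref{PQ}:
\begin{equation}
\begin{aligned}
-\I Z_+K_g&=\tfrac12\,x\cdot x\;K_g,\\
-\I Z_0K_g&=\Big(x\cdot P+\frac{\I N}2\Big)K_g,\\
-\I Z_-K_g&=-\frac12\Big(P\cdot P-\frac{\I Nd}{c}\Big)K_g .
\end{aligned}
\end{equation}
On the other hand, integration by parts moves $\hat p$ onto the kernel as $\I\partial_x$. We have $\I\partial_xK_g=PK_g$ and $\partial_x\cdot P=-Nd/c$. The three terms of \eqref{Piop} therefore produce exactly these three expressions. This proves the first equation in \eqref{qflux}.

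For the second, let a star denote the exchange of the diagonal entries of a $2\times2$ matrix. This operation reverses products, and $K_{g^\star}(y,x)=K_g(x,y)$. The exchange $x\leftrightarrow y$ turns $\hat p$ into $-\hat q$, and hence $\hat\Pi[\xi]$ into $-\hat{\tilde\Pi}[\xi^\star]$. Since $(g\E^{t\xi})^\star=\E^{t\xi^\star}g^\star$, the second equation follows from the first.

\paragraph*{Closure of the holonomy operator.}
Let $N=3$, and regard $\mathcal D$ as a subspace of $L^2(\SL)$. By \eqref{TM}, each entry of $\hat g$ is a restriction of the corresponding multiplication operator. We must show that $\mathcal D$ is a core for the latter, which also implies that it is dense.

Put $\mu^{AB}=y^Ax^B-x^Ay^B$. Replacing $\hat p$ by $P$ under the integral gives
\begin{equation}
f_{\hat M^{AB}\Psi}=c^{-1}f_{\mu^{AB}\Psi}.
\end{equation}
Given $\phi\in C_c^\infty(\Omega)$, choose $\Psi\in C_c^\infty(s^{-1}(\Omega))$ with $W_\Psi=\phi$. The vectors $x$ and $y$ are independent on its support, so the function $\nu=\sum_{A<B}|\mu^{AB}|^2$ is positive there. The states $\Psi_{AB}=\overline{\mu^{AB}}\,\Psi/\nu$ are then smooth with compact support, and
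\begin{equation}
F_\phi:=\sum_{A<B}f_{\hat M^{AB}\Psi_{AB}}=\frac{f_\Psi}{c}=\frac{\check\phi(u)}{c\,(\pi|c|)^3}
\end{equation}
lies in $\mathcal D$. By \eqref{fourier} and \eqref{haar}, the $L^2$ norms of $F_\phi$, $aF_\phi$, $cF_\phi$ and $dF_\phi$ are $\pi^{-3}$ times those of
\begin{equation}
u_2\check\phi,\qquad2u_3\check\phi,\qquad\check\phi,\qquad2u_1\check\phi .
\end{equation}
All four are bounded by a multiple of the $H^1$ norm of $\phi$.

The complement of $\Omega$ is a complex quadric, so $C_c^\infty(\Omega)$ is dense in $H^1(\C^3)$. For each of the operators $a$, $c$ and $d$, the closure of $\mathcal D$ in the graph norm therefore contains $F_\phi$ for all $\phi\in H^1(\C^3)$. Every square integrable $F$ with compact support in $c\neq0$ is of this form, because $\check\phi=c\,(\pi|c|)^3F$ is then square integrable with compact support. By dominated convergence, these $F$ form a core for multiplication by any continuous function. So $\mathcal D$ is a core for $a$, $c$ and $d$.

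It remains to treat $b$. The operators $\hat M^{AB}$ generate complex rotations of $x$ alone, and these commute with $\mathcal F$. By \eqref{weyl}, the unitary map $f(g)\mapsto f(g\epsilon)$ therefore maps $\mathcal D$ onto itself. It turns multiplication by $a$ into multiplication by $-b$. Hence $\mathcal D$ is a core for $b$ as well.

\paragraph*{The Gaussian.}
For $\Psi_0$, the integral \eqref{kernel} is a product of $N$ equal factors
\begin{equation}
\frac1{\pi|c|}\int_{\C^2}\di z\;\exp\big(-z^\dagger z+\I\,\mathrm{Re}\,z^\T Bz\big),\qquad
B=\frac1c\begin{pmatrix}d&-1\\-1&a\end{pmatrix}.
\end{equation}
A unitary change of $z$ brings the symmetric matrix $B$ to diagonal form, with its singular values $\sigma_1,\sigma_2$ as entries. Each complex variable then contributes $\pi(1+\sigma_j^2)^{-1/2}$. Since $\det B=b/c$, we have
\begin{equation}
(1+\sigma_1^2)(1+\sigma_2^2)=1+\frac{|a|^2+|d|^2+2}{|c|^2}+\frac{|b|^2}{|c|^2}=\frac{2+\Tr g^\dagger g}{|c|^2},
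\end{equation}
and \eqref{gauss} follows. Its squared norm is a multiple of $\int_0^\infty\di r\,\sinh^2r\,(1+\cosh r)^{-N}$, which is finite exactly for $N\geq3$.

\end{document}
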